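# Global solutions of the energy-constrained Navier–Stokes equations in bounded planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Dhariwal and Mariani proved that the two-dimensional Navier–Stokes equations, constrained to the unit sphere of $L^2$, have global solutions on $\mathbb T^2$ and $\mathbb R^2$. In bounded domains they obtained only local solutions. We prove global existence and uniqueness in every smooth bounded domain with the no-slip condition, for all $L^2$ data on the sphere and all viscosities above an absolute constant $\nu_*<0.94$. This includes their normalisation $\nu=1$. For arbitrary $\nu>0$, blow-up requires an explicit amount of energy to concentrate at a boundary point. With Navier slip conditions, solutions are global for every $\nu>0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, outer normal $\mathbf n$ and tangent $\tau$. It need not be simply connected. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Let $P$ be the orthogonal projection onto
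$$H=\{u\in L^2(\Omega;\mathbb R^2):\operatorname{div}u=0,\ u\cdot\mathbf n=0\},$$
and put $A=-P\Delta$ and $B(u)=P(u\cdot\nabla u)$. We consider two boundary conditions.

* **No-slip:** $V=H\cap H^1_0$, $D(A)=V\cap H^2$, and $\lambda(u)=\|\nabla u\|^2$.
* **Navier slip**, with smooth friction coefficient $\alpha\ge0$: $V=H\cap H^1$ and $\lambda(u)=\frac12\|\nabla u+\nabla u^T\|^2+\int_{\partial\Omega}\alpha|u|^2$. Here $D(A)$ consists of the $u\in H\cap H^2$ with $\operatorname{curl}u=(2\kappa-\alpha)u\cdot\tau$ on $\partial\Omega$, where $\kappa$ is the curvature [8].

In both cases $A$ is self-adjoint with quadratic form $\lambda$, and
$$\|u\|_{H^1}^2\le C(\|u\|^2+\lambda(u)),\qquad \|u\|_{H^2}\le C(\|u\|+\|Au\|).$$
The constrained Navier–Stokes equation is
$$u'+\nu Au+B(u)=\nu\lambda(u)u,\qquad u(0)=u_0\in H,\quad\|u_0\|=1.\tag{1}$$
A *solution* on $[0,T)$ is a function in $C([0,T);H)\cap L^2_{\rm loc}([0,T);V)$ satisfying (1) as a $V'$-valued distribution. By Lemma 4 below there is a unique maximal solution. It stays on the unit sphere and is strong for $t>0$. We denote its lifespan by $T_*$.

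### Previous results

Brzeźniak, Dhariwal and Mariani [3] proved global existence for $H^1$ data on $\mathbb T^2$ and $\mathbb R^2$. Their proof rests on the identity $(B(u),Au)=0$, which fails at a no-slip wall. They point out that in a bounded domain their argument gives local but not global existence [3, Introduction and Remark 3.15].

Later work adds noise (Brzeźniak–Dhariwal [2]), forcing and control (Mohan [11]), and temperature (Manna–Mohan–Satpathi [10]). These papers all work on the torus, where that identity holds. I know of no earlier global result for general data in a no-slip domain, at any viscosity.

The difficulty is that the problem is scale-critical. Standard estimates give only $\lambda'\le C_\nu(1+\lambda)^2$, which does not exclude blow-up however large $\nu$ is.

### New results

For $0\le k<1$, $l=\sqrt{1-k^2}$ and $y\ge0$, set
$$K(k,y)=\int_0^y e^{-k(y-t)}\frac{\sin lt}{l}\,dt=e^{-ky}-\cos ly+\frac kl\sin ly.$$
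Define the absolute constants
$$\Lambda=\sup_{y>0}\frac1y\int_0^1K(k,y)^2\,dk,\qquad \nu_*=\sqrt{2\Lambda/\pi}.$$
Lemma 6 shows that $\nu_*<0.94$.

**Theorem 1 (no-slip, global existence).** For every $\gamma>\nu_*$ there is $C=C(\Omega,\gamma)$ such that
$$|(B(u),Au)|\le\gamma\|Au-\lambda(u)u\|^2+C\lambda(u)\qquad(u\in D(A),\ \|u\|=1).\tag{2}$$
If $\nu>\nu_*$, in particular if $\nu=1$, then (1) has a unique global solution for every $u_0$ on the unit sphere of $H$. It satisfies
$$\|\nabla u(t)\|\le e^{C(\Omega,\nu)(t-s)}\|\nabla u(s)\|\qquad(0<s\le t).$$

**Theorem 2 (no-slip, any viscosity).** Let $\nu>0$. If $T_*<\infty$, there are times $t_n\to T_*$ and a point $z\in\partial\Omega$ such that $|u(t_n)|^2dx$ converges weakly to a probability measure $\mu$ on $\overline\Omega$ with
$$\mu(\{z\})\ge(\nu/\nu_*)^4.$$
In particular, the solution is global if $\Omega$ and $u_0$ are invariant under a rotation of order $p>(\nu_*/\nu)^4$.

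**Theorem 3 (Navier slip, any viscosity).** For every $\nu>0$ and every $u_0$ on the unit sphere of $H$, equation (1) has a unique global solution.

Theorem 1 settles global existence for equation (2.3) of [3], where $\nu=1$, in all smooth bounded domains. With the energy fixed, different viscosities are not related by scaling. The no-slip problem for general data with $\nu\le\nu_*$ remains open.

### Method

We estimate the growth of the Dirichlet quotient $\lambda$, as in backward uniqueness arguments [1]. An exact cancellation reduces $(B(u),Au)$ to an interaction with the harmonic extension of the boundary vorticity.

We then treat $u$ as an approximate Stokes eigenfunction and use Rellich and Morawetz multipliers, in the spirit of Perthame–Vega [12]. Boundary multiplier estimates for Stokes quasimodes also appear in [4]. The constant $\nu_*$ comes from a half-plane limit, analysed with the operator $\partial_y+|D|$ from Ukai's solution formula [14].

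We use the following standard estimates. For $f$ harmonic in $\Omega$ (see [6, 9]),
$$\|f\|_{H^{1/2}(\Omega)}\le C\|f\|_{L^2(\partial\Omega)},\qquad
\|\partial_\tau f\|_{L^2(\partial\Omega)}\le C\|\partial_{\mathbf n}f\|_{L^2(\partial\Omega)}.\tag{3}$$
The first, together with Hardy's inequality in $H^{1/2}(\mathbb R^2)$ [5], gives
$$\|f\|^2+\sup_{z\in\mathbb R^2}\int_\Omega\frac{f^2}{|x-z|}\,dx\le C\|f\|^2_{L^2(\partial\Omega)}.\tag{4}$$
For the basic theory of the Stokes operator see [7].

## 2. Local theory

For $u\in D(A)$ with $\|u\|=1$, write
$$\lambda=\lambda(u),\qquad g=Au-\lambda u,\qquad \mathcal T(u)=(B(u),Au)=(B(u),g).$$
Agmon's inequality gives $\|u\|_\infty^2\le C(1+\lambda+\|g\|)$. Hence
$$|\mathcal T(u)|\le C(1+\lambda+\|g\|)^{1/2}(1+\lambda)^{1/2}\|g\|.\tag{5}$$

**Lemma 4.** For either boundary condition, (1) has a unique maximal solution. It satisfies $\|u(t)\|=1$ and belongs to $C((0,T_*);V)\cap L^2_{\rm loc}((0,T_*);D(A))$. On $(0,T_*)$ the function $\lambda$ is locally absolutely continuous, with
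$$\tfrac12\lambda'=-\nu\|g\|^2-\mathcal T(u)\quad\text{a.e.}\tag{6}$$
If $T_*<\infty$, then $\lambda(t)\to\infty$ as $t\to T_*$.

*Proof.* For $T\le1$ let $Z=C([0,T];H)\cap L^2(0,T;V)$ and $[u]=\|u\|_{L^2V}+\|u\|_{L^4L^4}$. Ladyzhenskaya's inequality gives $[u]\le C\|u\|_Z$. The Duhamel operator maps $L^1H+L^2V'$ to $Z$, uniformly in $T$. Moreover,
$$\|B(u)-B(v)\|_{L^2V'}\le C([u]+[v])[u-v],$$
$$\|\lambda(u)u-\lambda(v)v\|_{L^1H}\le C[u]^2\|u-v\|_Z+C([u]+[v])[u-v]\|v\|_Z.$$
On the set $\{\|u\|_Z\le R,\ [u]\le\eta\}$ with $\eta\le1$, the nonlinear Duhamel term therefore has norm at most $C_R\eta^2$ and Lipschitz constant at most $C_R\eta$. For any fixed element of $Z$, $[u]\to0$ as $T\to0$. The contraction principle gives local existence and uniqueness.

The energy identity reads $(\|u\|^2-1)'=2\nu\lambda(\|u\|^2-1)$. Since $\lambda$ is locally integrable, $\|u\|=1$.

For data in $V$, the contraction argument of [3, §3] gives a solution in $C([0,T];V)\cap L^2(0,T;D(A))$, with $T$ bounded below in terms of the $V$ norm. It applies to both boundary conditions, since it uses only self-adjointness and the estimate $\|u\cdot\nabla v\|\le C\|u\|_{H^1}\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}$. Testing with $Au$ and using $(g,u)=0$ gives (6). By (5), $\lambda'\le C_\nu(1+\lambda)^2$.

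The maximal solution lies in $V$ at almost every time, and $\lambda\in L^1_{\rm loc}([0,T_*))$. By uniqueness and Gronwall's inequality, strong regularity persists from any such time up to $T_*$. The last assertion follows from the lower bound on the existence time. ∎

## 3. A cancellation, and the proof of Theorem 3

Write $v^\perp=(-v_2,v_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\Theta$ be the finite-dimensional space of mean-zero harmonic functions that are locally constant on $\partial\Omega$. We have the orthogonal decomposition $H=\nabla^\perp H_0^1\oplus\nabla^\perp\Theta$.

For $u\in D(A)$ with $\|u\|=1$, write
$$u=\nabla^\perp(\psi+\theta),\qquad g=\nabla^\perp(G+\tilde\theta),\qquad \psi,G\in H^1_0,\quad\theta,\tilde\theta\in\Theta.$$
Then $\|\nabla G\|\le\|g\|$ and $\|\nabla\theta\|_\infty\le C$. Set
$$\omega=\operatorname{curl}u=\Delta\psi,\qquad b=\|\omega\|_{L^2(\partial\Omega)},\qquad\vartheta=\lambda\theta+\tilde\theta,$$
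and let $h\in H^1$ be the harmonic extension of $\omega|_{\partial\Omega}$.

**Lemma 5.** For either boundary condition, $\|\vartheta\|_\infty\le Cb$ and
$$\Delta\psi+\lambda\psi=h-G,\tag{7}$$
$$\mathcal T(u)=\int_\Omega(h+\vartheta)\,u^\perp\cdot g,\tag{8}$$
$$|\mathcal T(u)|\le\|g\|\big(\|\psi\nabla h\|+Cb\big).\tag{9}$$

*Proof.* Taking the curl of $Au=\lambda u+g$ shows that $\omega+\lambda\psi+G$ is harmonic. Its trace is that of $\omega$, which proves (7).

The field $\nabla^\perp\vartheta$ is the component of $Au$ in $\nabla^\perp\Theta$. Since $\Delta u=\nabla^\perp\omega$,
$$\|\nabla\vartheta\|^2=(Au,\nabla^\perp\vartheta)=-(\nabla\omega,\nabla\vartheta)=-\int_{\partial\Omega}\omega\,\partial_{\mathbf n}\vartheta.$$
All norms on $\Theta$ are equivalent, so $\|\vartheta\|_\infty\le Cb$.

Next, $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$, so $\mathcal T(u)=\int\omega\,u^\perp\cdot g$. Substitute
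$$\omega=h+\vartheta-\lambda(\psi+\theta)-(G+\tilde\theta).$$
The last two terms contribute nothing, because $u,g\in H$:
$$\int(\psi+\theta)u^\perp\cdot g=-\tfrac12\int g\cdot\nabla(\psi+\theta)^2=0,$$
$$\int(G+\tilde\theta)u^\perp\cdot g=\tfrac12\int u\cdot\nabla(G+\tilde\theta)^2=0.$$
This proves (8).

Finally, $u^\perp=-\nabla\psi-\nabla\theta$ and $-\int h\nabla\psi\cdot g=\int\psi\nabla h\cdot g$. The terms containing $\theta$ and $\vartheta$ are at most $Cb\|g\|$, by (4). This proves (9). ∎

*Proof of Theorem 3.* By the maximum principle and the Navier condition,
$$\|h+\vartheta\|_\infty\le C\|\omega\|_{L^\infty(\partial\Omega)}\le C\|u\|_\infty.$$
Thus (8) and Agmon's inequality give
$$|\mathcal T(u)|\le C(1+\lambda+\|g\|)^{1/2}\|g\|\le\nu\|g\|^2+C_\nu(1+\lambda).$$
By (6), $\lambda'\le2C_\nu(1+\lambda)$. Lemma 4 gives $T_*=\infty$. ∎

From now on we impose the no-slip condition.

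## 4. Estimates in the half-plane

**Lemma 6.** We have $\sqrt\Lambda\le1.171$, and hence $\nu_*<0.94$.

*Proof.* Let $R(y)=y^{-1/2}\|K(\cdot,y)\|_{L^2(0,1)}$. The integral formula gives $|K|\le y^2/2$. Hence $R(y)<1.11$ for $y\le1.7$.

Let $y\ge1.7$, and write $k=\cos\beta$, $l=\sin\beta$ with $0<\beta\le\pi/2$. Then
$$K=e^{-ky}-J,\qquad J=\frac{\sin(\beta-ly)}{l}.$$
Since $1\le\beta/l\le\pi/2<y$, we have $|J|\le\min(1/l,\,y-1)$. Also $\int_0^1e^{-2ky}dk\le1/(2y)$. For $1.7\le y\le2$ this gives
$$R(y)\le\frac1{\sqrt2\,y}+\frac{y-1}{\sqrt y}<1.13.$$
For $y\ge2$, partial fractions for $1/l^2$ give
$$\int_0^1J^2dk\le\int_0^1\left[\frac1{2(1+k)}+\min\Big(\frac1{2(1-k)},(y-1)^2\Big)\right]dk=\frac12+\log(2y-2).$$
The function $\frac12+\log(2y-2)-\frac23y$ has its maximum at $y=5/2$, where it is negative. Therefore $R(y)\le1/(2\sqrt2)+\sqrt{2/3}<1.171$. ∎

Write points of the plane as $X=(X_1,y)$. A hat denotes the unitary Fourier transform in $X_1$.

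**Lemma 7.** Let $\Psi\in H^2_{\rm loc}(\mathbb R^2)$ and $\mathcal G\in H^1_{\rm loc}(\mathbb R^2)$ vanish for $y<0$. Let $\mathcal H$ be the Poisson integral of some $\mathcal H_0\in L^2(\mathbb R)$. Suppose that
$$(\Delta+1)\Psi=\mathcal H-\mathcal G\quad\text{in }\{y>0\}.$$
Then the following hold for every $y>0$.

(a) If $\nabla\Psi\in H^1(\mathbb R^2)$ and $\nabla\mathcal G\in L^2(\mathbb R^2)$, then $\Psi(0,y)^2\le\nu_*^2\,y\,\|\nabla\Psi\|\,\|\nabla\mathcal G\|$.

(b) If $\mathcal G=0$ and $\Psi$ has at most polynomial growth, then $\Psi(0,y)^2\le\frac12\nu_*^2\,y\,\|\mathcal H_0\|_{L^2(\mathbb R)}^2$.

*Proof.* (a) By Poincaré's inequality, $\Psi$ and $\mathcal G$ are square integrable on horizontal strips. Let $|D|$ be the Fourier multiplier $|k|$ in $X_1$, and put
$$w=(\partial_y+|D|)\Psi,\qquad f=(\partial_y+|D|)\mathcal G.$$
For almost every $k$, the functions $\hat\Psi(k,\cdot)$ and $\hat{\mathcal G}(k,\cdot)$ lie in $H_0^1(0,\infty)$. The cross terms in Plancherel's formula therefore vanish, and
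$$\|w\|=\|\nabla\Psi\|,\qquad\|f\|=\|\nabla\mathcal G\|.$$
Also $w\in H^1(\mathbb R^2)$ vanishes for $y<0$, so it has zero trace on $y=0$. Since $\partial_y+|D|$ annihilates $\mathcal H$, we have $(\Delta+1)w=-f$ in $y>0$.

Expand $w$ by the unitary Fourier–sine transform:
$$w=\frac1\pi\int_{\mathbb R}\int_0^\infty\tilde w(k,l)e^{ikX_1}\sin(ly)\,dl\,dk.$$
For $\Gamma>0$ let $W=(k^2+l^2-1)^2+\Gamma^2$. Then
$$\iint W|\tilde w|^2=\|\nabla\mathcal G\|^2+\Gamma^2\|\nabla\Psi\|^2.$$
In particular $\tilde w\in L^1$. Solving for $\Psi$ gives
$$\Psi(0,y)=\frac1\pi\iint\tilde w\,S,\qquad S(k,l)=\int_0^ye^{-|k|(y-t)}\sin(lt)\,dt.$$
In polar coordinates $(k,l)=s(\cos\beta,\sin\beta)$, we have $S=s^{-1}\sin\beta\,K(|\cos\beta|,sy)$. Thus
$$\int_0^\pi S^2d\beta=\frac2{s^2}\int_0^1\sqrt{1-r^2}\,K(r,sy)^2dr\le\frac{2\Lambda y}{s}.$$
Furthermore,
$$\int_0^\infty\frac{ds}{(s^2-1)^2+\Gamma^2}=\frac1\Gamma\operatorname{Im}\frac{\pi}{2\sqrt{-1-i\Gamma}}\le\frac\pi{2\Gamma}.$$
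So $\iint S^2/W\le\pi\Lambda y/\Gamma$, and Cauchy–Schwarz gives
$$\Psi(0,y)^2\le\frac{\Lambda y}\pi\big(\Gamma^{-1}\|\nabla\mathcal G\|^2+\Gamma\|\nabla\Psi\|^2\big).$$
Take the infimum over $\Gamma$.

(b) Since $\Psi\in H^2_{\rm loc}(\mathbb R^2)$, the equation $(\Delta+1)\Psi=\mathcal H\mathbf 1_{y>0}$ holds in tempered distributions on $\mathbb R^2$. For $\zeta\in C_c^\infty(\{|k|>1\})$, the function
$$\varphi(X)=\int\zeta(k)e^{-ikX_1-\sqrt{k^2-1}\,y}dk$$
solves $(\Delta+1)\varphi=0$. After a cutoff in the region $y<-1$, it is a Schwartz function. Testing with it gives
$$\int\frac{\hat{\mathcal H}_0(k)\zeta(k)}{|k|+\sqrt{k^2-1}}\,dk=0.$$
Hence $\hat{\mathcal H}_0$ is supported in $[-1,1]$. Define
$$\Psi_1(X)=\frac{\mathbf 1_{y>0}}{\sqrt{2\pi}}\int_{-1}^1K(|k|,y)\hat{\mathcal H}_0(k)e^{ikX_1}dk.$$
We have $K_{yy}+(1-k^2)K=e^{-ky}$, with $K=K_y=0$ at $y=0$. Thus $(\Delta+1)(\Psi-\Psi_1)=0$ on $\mathbb R^2$. The difference is real analytic and vanishes for $y<0$, so $\Psi=\Psi_1$. Cauchy–Schwarz now gives $\Psi(0,y)^2\le(\Lambda y/\pi)\|\mathcal H_0\|_{L^2(\mathbb R)}^2$. ∎

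## 5. The main estimate

**Proposition 8.** Let $u_n\in D(A)$ with $\|u_n\|=1$, and put $\lambda_n=\lambda(u_n)$. Suppose that
$$\sigma_n\ge\|Au_n-\lambda_nu_n\|,\qquad\sigma_n^2/\lambda_n\to\infty,\qquad|u_n|^2dx\rightharpoonup\mu\ \text{ on }\overline\Omega.$$
If $m>0$ and $\mu(\{z\})\le m$ for every $z\in\partial\Omega$, then
$$\limsup_{n\to\infty}\sigma_n^{-2}|\mathcal T(u_n)|\le\nu_*m^{1/4}.$$

*Proof.* We use the notation of Section 3 and often omit the index $n$. Constants are independent of $n$. Pass to a subsequence realising the upper limit, along which
$$\delta_n:=\sigma_n/\lambda_n\to\delta\in[0,\infty].$$
Poincaré's inequality bounds $\lambda$ from below. If $\delta=\infty$, then (5) gives $\mathcal T(u)=o(\sigma^2)$. So assume $\delta<\infty$, which forces $\lambda\to\infty$. Put
$$\varepsilon=\lambda^{-1/2},\qquad N=\sigma\sqrt\lambda=\delta_n\varepsilon^{-3}.$$
Then
$$\sigma+\lambda=o(N),\qquad N=o(\sigma^2),\qquad\varepsilon=o(\delta_n).\tag{10}$$

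**Step 1. The pressure and two identities.** Write
$$-\Delta u+\nabla q=\lambda u+g,\qquad\int_{\partial\Omega}q=0.\tag{11}$$
The function $q\in H^1$ is harmonic. For any harmonic $\varphi\in C^\infty(\overline\Omega)$, (3) gives
$$\left|\int_{\partial\Omega}q\,\partial_{\mathbf n}\varphi\right|
=|(\nabla^\perp\omega,\nabla\varphi)|
=\left|\int_{\partial\Omega}\omega\,\partial_\tau\varphi\right|
\le Cb\|\partial_{\mathbf n}\varphi\|_{L^2(\partial\Omega)}.$$
Every smooth mean-zero boundary function is such a normal derivative. Hence $\|q\|_{L^2(\partial\Omega)}\le Cb$, and by (4),
$$\|q\|^2+\sup_z\int_\Omega\frac{q^2+h^2}{|x-z|}\,dx\le Cb^2.\tag{12}$$

For smooth $\chi$, testing (11) with $\chi^2u$ gives
$$\int\chi^2(|\nabla u|^2-\lambda|u|^2)=\int\Big(\chi^2g\cdot u+\tfrac12|u|^2\Delta(\chi^2)+q\,u\cdot\nabla(\chi^2)\Big).\tag{13}$$

For $a\in C^\infty(\overline\Omega)$, let $a_{ij}=\partial_i\partial_ja$ and $\mathcal Mu=\nabla a\cdot\nabla u+\frac12(\Delta a)u$. Repeated indices are summed. We have
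$$(u,\mathcal Mu)=0,\qquad\operatorname{div}\mathcal Mu=a_{ij}\partial_iu_j+\tfrac12u\cdot\nabla\Delta a.$$
On the boundary, $\mathcal Mu=\partial_{\mathbf n}a\,\partial_{\mathbf n}u$, $\mathbf n\cdot\partial_{\mathbf n}u=0$, and $|\nabla u|=|\partial_{\mathbf n}u|=|\omega|$. Testing (11) with $\mathcal Mu$ therefore gives
$$\begin{aligned}
\int a_{ij}\partial_iu\cdot\partial_ju-\frac12\int_{\partial\Omega}\partial_{\mathbf n}a\,\omega^2
={}&(g,\mathcal Mu)+\frac14\int|u|^2\Delta^2a\\
&+\int q\Big(a_{ij}\partial_iu_j+\tfrac12u\cdot\nabla\Delta a\Big).
\end{aligned}\tag{14}$$

**Step 2. The boundary vorticity.** Let $d$ be the distance to $\partial\Omega$, and fix a smooth $\chi$ with $0\le\chi\le1$. For small $\eta>0$, choose a smooth $f$ with $f(t)=t$ near $0$, $0\le f'\le1$, and $f$ constant on $[\eta,\infty)$. Take $a=\chi f(d)$. Then $-\partial_{\mathbf n}a=\chi$ and $|\nabla a|\le\chi+\eta\|\nabla\chi\|_\infty$. By (12) and (14),
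$$\frac12\int_{\partial\Omega}\chi\omega^2\le\sigma\|\chi\nabla u\|+\eta\|\nabla\chi\|_\infty N+C_{\chi,\eta}(\sigma+\lambda+b\sqrt\lambda).$$
First take $\chi=1$. By (10), $\frac12b^2\le N+o(N)+o(1)\,b\sqrt N$, so
$$b^2\le(2+o(1))N.\tag{15}$$
For general $\chi$, let $n\to\infty$ and then $\eta\to0$. This yields
$$\limsup\frac1N\int_{\partial\Omega}\chi\omega^2\le2\limsup\frac{\|\chi\nabla u\|}{\sqrt\lambda}.\tag{16}$$

**Step 3. The energy in small balls.** Extend $u$ by zero. We claim that
$$\sup_{z\in\mathbb R^2}\int_{B_\varepsilon(z)}(|\nabla u|^2+\lambda|u|^2)\le CN\varepsilon.\tag{17}$$
For $r\ge\varepsilon$ take $a=(r^2+|x-z|^2)^{1/2}$. Then $(a_{ij})\ge r^2a^{-3}\mathrm{Id}$ and $|\nabla^ja|\le Ca^{1-j}$ for $1\le j\le4$. Put
$$Q=\int a_{ij}\partial_iu\cdot\partial_ju,\qquad I=\int a^{-3}|u|^2.$$
Since the Hessian is positive, Cauchy–Schwarz gives pointwise
$$|a_{ij}\partial_iu_j|^2\le(\Delta a)\,a_{ij}\partial_iu\cdot\partial_ju.$$
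By (12) and (15), $\int q^2/a\le CN$, and the boundary term in (14) is $O(N)$. Also $|(g,\mathcal Mu)|\le C\sigma(\sqrt\lambda+r^{-1})\le CN$. Thus (14) gives $Q\le C(N+I)+C\sqrt{NQ}$, and hence
$$\frac1r\int_{B_{2r}(z)}|\nabla u|^2\le CQ\le C(N+I).$$
Now use (13), with a standard cutoff $\chi$ equal to $1$ on $B_r(z)$ and supported in $B_{2r}(z)$. After division by $r$, its right side is bounded in absolute value by $\sigma/r+CI+C\int q^2/a$. Therefore
$$\frac1r\int_{B_r(z)}(|\nabla u|^2+\lambda|u|^2)\le C(N+I).\tag{18}$$

For $L\ge1$ let
$$M=\sup_{z,\ r\ge L\varepsilon}\frac1r\int_{B_r(z)}|u|^2<\infty.$$
For $r\ge L\varepsilon$, summing over dyadic annuli gives $I\le CM/r^2\le CL^{-2}\lambda M$. Hence (18) implies $\lambda M\le CN+CL^{-2}\lambda M$. Fix $L$ large, independently of $n$. Then $\lambda M\le CN$, and (18) with $r=L\varepsilon$ proves (17).

**Step 4. A weighted bound for harmonic functions.** For small $t>0$, let $\rho_t=d-d^2/(2t)$ where $d\le t$, and $\rho_t=t/2$ elsewhere. There is $t_0>0$ such that, for $t\le t_0$, we have $\rho_t\in C^{1,1}(\overline\Omega)$ and $\Delta\rho_t\le-(2t)^{-1}\mathbf 1_{d<t}$. For harmonic $f\in H^1(\Omega)$, Green's formula applied to $\rho_t$ and $f^2$ gives
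$$2\int\rho_t|\nabla f|^2+\frac1{2t}\int_{d<t}f^2\le\int_{\partial\Omega}f^2.\tag{19}$$
Put $\rho=\rho_{t_0}$. Then $\rho\ge cd$ in $\Omega$, and $\rho/d\to1$ at the boundary. By (15) and (19),
$$\int\rho|\nabla h|^2\le(1+o(1))N.$$
We will prove that
$$\limsup_{n\to\infty}\ \sup_{x\in\Omega}\frac{\varepsilon\,\psi(x)^2}{\delta_n\,\rho(x)}\le\nu_*^2\sqrt m.\tag{20}$$
Since $N\delta_n/\varepsilon=\sigma^2$, this gives $\|\psi\nabla h\|^2\le(\nu_*^2\sqrt m+o(1))\sigma^2$. Also $b=o(\sigma)$, by (10) and (15). The proposition then follows from (9).

**Step 5. Rescaling.** To prove (20), take any points $x_n\in\Omega$. It suffices to bound the quotient at $x_n$ along some further subsequence of any given subsequence.

Let $z_n$ be a boundary point nearest to $x_n$. Use coordinates $x=z_n+\varepsilon O_nX$, where the rotation $O_n$ is chosen so that $x_n$ corresponds to $(0,y_n)$, with $y_n=d(x_n)/\varepsilon$. On the rescaled domain $\Omega_n$ define
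$$(\Psi_n,U_n,\mathcal H_n,\mathcal G_n)(X)=\delta_n^{-1/2}\big(\psi,\ \varepsilon u,\ \varepsilon^2h,\ \varepsilon^2G\big)(x),$$
and extend these functions by zero. Equation (7) becomes
$$(\Delta+1)\Psi_n=\mathcal H_n-\mathcal G_n,\qquad\Delta\Psi_n=\operatorname{curl}U_n\qquad\text{in }\Omega_n.\tag{21}$$
By (12), (15) and (17),
$$\sup_X\big(\|U_n\|_{H^1(B_1(X))}+\|\mathcal H_n\|_{L^2(B_1(X))}\big)\le C.\tag{22}$$
By the definitions and (10),
$$\|\nabla\mathcal G_n\|^2\le\delta_n,\qquad\|\nabla U_n\|^2=\delta_n^{-1},\qquad
\|\nabla^\perp\Psi_n-U_n\|_\infty\le C\varepsilon\delta_n^{-1/2}\to0.\tag{23}$$
Thus $\nabla\Psi_n$ is uniformly bounded in $L^8$ on unit balls. By Morrey's inequality, the $C^{3/4}$ seminorm of $\Psi_n$ on unit balls is uniformly bounded.

Let $d_n(X)=\operatorname{dist}(X,\partial\Omega_n)$. We claim that
$$|\Psi_n|\le C\min(d_n^{3/4},d_n^{1/4})\quad\text{in }\Omega_n.\tag{24}$$
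For $d_n(X)\le1$ this follows from the Hölder bound. Suppose $R=d_n(X)>1$. Since $\partial\Omega$ is smooth, $\mathcal G_n$ vanishes on a fixed fraction of $B_{2R}(X)$. The Sobolev–Poincaré inequality gives
$$\|\mathcal G_n\|_{L^8(B_{2R}(X))}\le CR^{1/4}\|\nabla\mathcal G_n\|\le CR^{1/4}.$$
By (21) and (22), the mean of $\Psi_n=\mathcal H_n-\mathcal G_n-\operatorname{curl}U_n$ over $B_1(X)$ is $O(R^{1/4})$. Its oscillation there is bounded. This proves (24).

The quotient in (20) at $x_n$ equals
$$\frac{d(x_n)}{\rho(x_n)}\cdot\frac{\Psi_n(0,y_n)^2}{y_n}.$$
By (24), it tends to zero if $y_n\to0$ or $y_n\to\infty$. We may therefore assume that $y_n\to y_0\in(0,\infty)$ and $z_n\to z\in\partial\Omega$. Then $d(x_n)/\rho(x_n)\to1$.

**Step 6. The half-plane limit.** The domains $\Omega_n$ converge locally to $\{y>0\}$. By (22)–(24), along a subsequence:

* $\Psi_n\to\Psi$ locally uniformly in $\mathbb R^2$;
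* $U_n\rightharpoonup\nabla^\perp\Psi$ and $\mathcal G_n\rightharpoonup\mathcal G$ in $H^1_{\rm loc}(\mathbb R^2)$;
* $\mathcal H_n\to\mathcal H$ locally smoothly in $\{y>0\}$, with $\mathcal H$ harmonic.

So $\Psi\in H^2_{\rm loc}(\mathbb R^2)$ has polynomial growth, both $\Psi$ and $\mathcal G$ vanish for $y<0$, and $\|\nabla\mathcal G\|^2\le\delta$. Moreover $(\Delta+1)\Psi=\mathcal H-\mathcal G$ in $y>0$.

Apply (19) to $h$ with $t=s\varepsilon$, rescale, and use (15). This gives $\int_{0<y<s}\mathcal H^2\le4s$ for every $s>0$. By the mean value property, $\sup_{y>0}\|\mathcal H(\cdot,y)\|_{L^2(\mathbb R)}<\infty$. Hence $\mathcal H$ is the Poisson integral of some $\mathcal H_0\in L^2(\mathbb R)$ [13, Chapter VII, §1]. Plancherel's formula gives
$$\|\mathcal H_0\|_{L^2(\mathbb R)}^2=2\int_{y>0}y|\nabla\mathcal H|^2.\tag{25}$$
It remains to show that $\Psi(0,y_0)^2\le\nu_*^2\sqrt m\,y_0$.

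*Case $\delta>0$.* For every $R>0$,
$$\limsup\int_{B_R(0)}|U_n|^2=\limsup\frac1{\delta_n}\int_{B_{R\varepsilon}(z_n)}|u_n|^2\le\frac{\mu(\{z\})}\delta\le\frac m\delta.$$
Together with (23), this gives $\nabla\Psi\in H^1(\mathbb R^2)$ and $\|\nabla\Psi\|\,\|\nabla\mathcal G\|\le\sqrt m$. Lemma 7(a) gives the required bound.

*Case $\delta=0$.* Now $\mathcal G=0$. Fix a smooth $\chi$ with $0\le\chi\le1$ and $\chi=1$ near $z$. The right side of (13) is $O(\sigma+1+b)=o(\lambda)$. Thus $\lambda^{-1}\|\chi\nabla u\|^2\to\int\chi^2d\mu$.

Let $h^\chi$ be the harmonic extension of $\chi\omega|_{\partial\Omega}$. The boundary values of $h-h^\chi$ vanish near $z$ and have $L^2$ norm at most $b$. By local boundary regularity, $|h-h^\chi|\le C_\chi b$ in a fixed neighbourhood of $z$. Since $\delta_n^{-1/2}\varepsilon^2b=O(\varepsilon^{1/2})$, the rescalings of $h^\chi$ also converge to $\mathcal H$.

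Apply (19) to $h^\chi$ with $t=t_0$. Rescaling, and using Fatou's lemma, (25) and (16), we obtain
$$\|\mathcal H_0\|_{L^2(\mathbb R)}^2\le\limsup\frac1N\int_{\partial\Omega}\chi^2\omega^2\le2\Big(\int\chi^2d\mu\Big)^{1/2}.$$
Shrinking the support of $\chi$ to $\{z\}$ gives $\|\mathcal H_0\|_{L^2(\mathbb R)}^2\le2\sqrt m$. Lemma 7(b) gives the required bound.

This proves (20), and with it the proposition. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Suppose (2) fails for some $\gamma>\nu_*$. Then there are unit vectors $u_n\in D(A)$ with
$$|\mathcal T(u_n)|>\gamma\sigma_n^2,\qquad\sigma_n^2:=\|Au_n-\lambda_nu_n\|^2+n\lambda_n.$$
Along a subsequence, $|u_n|^2dx$ converges weakly to a probability measure on $\overline\Omega$. Proposition 8 with $m=1$ gives $\gamma\le\nu_*$, a contradiction.

For $\nu>\nu_*$, use (2) with $\gamma=\nu$ in (6). This gives $\lambda'\le2C\lambda$, which is the stated growth bound. Lemma 4 then gives $T_*=\infty$. ∎

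*Proof of Theorem 2.* If $T_*<\infty$, then $\log\lambda(t)\to\infty$. Its derivative therefore has no essential upper bound near $T_*$. Choose $t_n\to T_*$ such that $u_n=u(t_n)\in D(A)$, identity (6) holds at $t_n$, and $\lambda'(t_n)\ge2\nu n\lambda(t_n)$. Then
$$-\mathcal T(u_n)\ge\nu\sigma_n^2,\qquad\sigma_n^2:=\|Au_n-\lambda_nu_n\|^2+n\lambda_n.$$
Pass to a subsequence with $|u_n|^2dx\rightharpoonup\mu$. Since $\mu$ is finite, the maximum $m_0=\max_{z\in\partial\Omega}\mu(\{z\})$ is attained. Proposition 8 gives $\nu\le\nu_*m^{1/4}$ for every $m>m_0$. Hence $m_0\ge(\nu/\nu_*)^4$.

Now suppose $\Omega$ and $u_0$ are invariant under a rotation of order $p$. By uniqueness, so are $u(t)$ and $\mu$. A nontrivial rotation preserving $\Omega$ cannot fix a boundary point, since it would also fix the normal there. Every boundary orbit thus has $p$ points, and $m_0\le1/p$. Blow-up is therefore impossible when $p>(\nu_*/\nu)^4$. ∎
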